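\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\begin{center}
{\bf\Large Non-scattering obstacles in the plane\\[2mm]
and nodal lines of the incident wave}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
\noindent
A penetrable Lipschitz obstacle in the plane is considered, whose contrast is analytic and non-zero near the boundary. We prove that if some incident wave is not scattered, then the boundary is of class $C^1$ and is analytic outside a finite set. No assumption is made about the zeros of the wave. The possible singularities are classified, and an explicit convex non-scattering obstacle is given which is not $C^{1,\alpha}$ for any $\alpha>0$. This answers in dimension two the three questions of Salo and Shahgholian on the obstacle problem with a harmonic right hand side.
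\end{abstract}

\section{Introduction}

Let $D$ be a bounded Lipschitz domain in $\R^2$ with connected exterior, let $\chi_D$ be its characteristic function and let $h$ be a bounded real function on $D$, called the {\it contrast}. Fix a wave number $\kappa>0$. An {\it incident wave} is a non-zero solution $v$ of the equation $\Delta v+\kappa^2v=0$ in the plane. The corresponding {\it scattered wave} is the outgoing solution $w$ of
$$
(\Delta+\kappa^2+h\chi_D)(v+w)=0 .
$$
The obstacle {\it does not scatter} $v$ if the far field of $w$ is zero. By Rellich's lemma this means that $w$ vanishes outside $D$. Thus $\p D$ is a free boundary for the problem
\begin{equation}\label{fb}
\Delta w+qw=f\chi_D,\qquad w=0\ \mbox{ outside } D,
\end{equation}
where $q=\kappa^2+h$ and $f=-hv$. We are interested in how singular such a boundary can be when $h\ne0$ on it.

Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} discovered that a rectangular corner scatters every incident wave. The same is true for other plane corners \cite{PSV,EH} and for weak singularities of piecewise analytic curves \cite{LHY}. General Lipschitz boundaries were first treated by Cakoni and Vogelius \cite{CV} and by Salo and Shahgholian \cite{SS1}, who used the regularity theory of the obstacle problem. For an analytic contrast their result is that $\p D$ is analytic near every point where $v\ne0$. This gives no information on the closed set where $\p D$ meets the nodal lines of $v$.

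The zeros of $v$ were studied in \cite{SS2}, for H\"older continuous contrasts. It was shown there that in the plane every blow-up limit of $w$ is supported on a half-plane, and that $\p D$ is $C^1$ if it is known in advance to be convex or piecewise $C^1$. For a general Lipschitz domain with $0\in\p D$ the following questions were left open in \cite{SS2}. They concern (\ref{fb}) with $q=0$ and $f$ a homogeneous harmonic polynomial of degree $m$, and were open already for $m=1$.

\medskip
\noindent{\bf Question 1} {\it Does $r^{-m-2}w(r\,\cdot)$ have a unique limit as $r\to0$?}

\smallskip
\noindent{\bf Question 2} {\it Is $\p D$ of class $C^1$ near the origin?}

\smallskip
\noindent{\bf Question 3} {\it If so, is it $C^{1,\alpha}$, smooth or analytic?}

\medskip
We will show that the answers are yes, yes and no, and will describe all the singularities which can appear.

Let $f$ be real analytic near the origin, and suppose that the lowest non-zero homogeneous term $H$ of its Taylor series is harmonic, of degree $m\ge0$. Then $H$ has $m$ simple zero lines. By the implicit function theorem each of them is tangent to exactly one regular analytic arc on which $f=0$. We will call these arcs the {\it nodal lines} of $f$.

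\begin{theorem}\label{local}
Let $D$ be a plane Lipschitz domain with $0\in\p D$. Let $q$ and $f$ be real-valued and analytic near $0$, with $H$ harmonic of degree $m$. Suppose that $(\ref{fb})$ has a real solution $w\in H^1$ near $0$. Then $\p D$ is of class $C^1$ near $0$ and is analytic in a punctured neighbourhood of $0$.

If $\p D$ is not analytic at $0$, then it is tangent there to a nodal line of $f$. Choose a conformal coordinate $z=x+iy$ in which this line is the real axis and $D$ is given by $y>\eta(x)$. Then, as $x\to0$, either
\begin{equation}\label{logtype}
\eta(x)\sim\frac{3\pi}{2(m+2)}\,\frac{|x|}{\log(1/|x|)},
\end{equation}
or, for some integer $k\ge2$ and some $c\neq0$,
\begin{equation}\label{ktype}
\eta(x)\sim c\,x^{k-1}|x| .
\end{equation}
\end{theorem}

For the scattering problem this removes the non-vanishing assumption of \cite{CV,SS1} in the planar analytic case.

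\begin{theorem}\label{global}
Suppose that $h$ extends analytically to a neighbourhood of $\p D$ and has no zeros on $\p D$. If some incident wave $v$ is not scattered, then $\p D$ is a $C^1$ curve, analytic outside a finite set. At each point of this set $v$ vanishes and $\p D$ has one of the forms $(\ref{logtype})$, $(\ref{ktype})$.
\end{theorem}

In particular, such an obstacle scatters every incident wave at every frequency if its boundary is not $C^1$, or is $C^\infty$ but not analytic, or has infinitely many non-analytic points. The exceptional set can be non-empty, and the class $C^1$ cannot be improved.

\begin{theorem}\label{example}
For $q=0$, $f=y$ the singularity $(\ref{logtype})$ occurs, and so does $(\ref{ktype})$ for every $k\ge2$. Moreover, let $0<\kappa a<\pi$. The convex domain
\begin{equation}\label{drop}
D=\Big\{(x,y):\ y>0,\quad y\cosh\frac{\pi x}{2y}<a\Big\}
\end{equation}
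carries a real contrast $h\in C^\infty(\overline D)$, equal to a non-zero constant near $\p D$, which does not scatter the wave $\sin\kappa y$. Its boundary is $C^1$, but is not $C^{1,\alpha}$ for any $\alpha>0$.
\end{theorem}

Our method is complex analytic. For $q=0$, $f=1$ the problem (\ref{fb}) says that $\bar z$ extends from $\p D$ to a holomorphic function in $D$, the Schwarz function, and all such boundaries were described by Sakai \cite{Sakai}. In general only a certain nonlinear Volterra transform of $\bar z$ extends holomorphically. The continuation of free boundaries by Volterra equations and the Riemann function goes back to Lewy and to Garabedian, Lewy and Schiffer \cite{GLS,Lewy}. The new difficulty is that our equation degenerates at the zeros of $f$. Its leading part is governed by an epicycloid, whose cusps correspond to the nodal lines. At a cusp the Schwarz function has two branches, and the boundary is singular exactly when its two halves choose different ones.

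\section{Riemann function and an integral relation\\ on the boundary}

Until the end of the proof of Theorem \ref{local} we work under its assumptions, and we decrease the neighbourhood of the origin whenever this is convenient. Let $\Gamma$ be the part of $\p D$ in this neighbourhood. By elliptic regularity $w\in C^1$, so $w=\nabla w=0$ on $\Gamma$.

The assumptions are invariant under conformal changes of the coordinate fixing $0$. Indeed, $q$ and $f$ are multiplied by a positive analytic function. All short chords of $\Gamma$ are rotated by nearly the same angle, so $\Gamma$ remains a Lipschitz graph in a suitable direction.

In Cartesian coordinates $(x',y')$ in which $D$ lies above the graph of a Lipschitz function $\eta_0$, put
$$
D_r=\{|x'|<r,\ 0<y'-\eta_0(x')<r\}.
$$
For $z\in\overline D_r$ let $\gamma_z$ be the path from $0$ to $z$ which goes first along $\Gamma$ and then in the direction of the $y'$-axis. Its length is at most $C|z|$.

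Extend $\eta_0$ to a Lipschitz function on $\R$. Let $\vf$ map the upper half-plane $\Pi$ conformally onto the domain above its graph, with $\vf(0)=0$ and $\vf(\infty)=\infty$. Denote by $\Gamma_\pm$ the two halves of $\Gamma$ corresponding to $\pm t>0$. We will use two classical facts. The map $\vf$ extends to a quasiconformal homeomorphism of $\C$ \cite{Ahlfors}. On $\R$ it is locally absolutely continuous, and $\vf'\in L^{p'}_{loc}(\R)$ for some $p'>1$ \cite{Kenig}.

By the first fact there is $\beta\in(0,1)$ such that $c|\zeta|^{1/\beta}\le|\vf(\zeta)|\le C|\zeta|^\beta$ near $0$. Also, on compact subsets of $\C\setminus0$ the maps $\vf(r\zeta)/|\vf(r)|$ are uniformly bounded in $C^\beta$ and uniformly bounded away from zero. Put
$$
\theta(t)=\arg\frac{\vf(t)}t,\qquad t\in\R\setminus0,
$$
so that $\bar z/z=e^{-2i\theta(t)}$ at $z=\vf(t)$. Since $\Gamma$ is a Lipschitz graph, $\theta$ takes values in a closed interval of length less than $\pi$. In particular, $e^{-2i\theta}$ determines $\theta$. The function $b=\theta$ satisfies
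\begin{equation}\label{holder}
|b(t)-b(t')|\le C\,|1-t'/t|^\beta\qquad\mbox{for }\ 1/2\le t'/t\le2 .
\end{equation}

By means of $\vf$ the theorems of Phragm\'en--Lindel\"of and Lindel\"of take the following form, to which we will refer as the {\it Lindel\"of principle}. Let $Z$ be holomorphic in $D_r$ and continuous in $\overline D_r\setminus0$, with at most power growth at $0$. If $Z$ is bounded on $\Gamma\setminus0$, then it is bounded in $D_r$. If it has limits at $0$ along $\Gamma_+$ and $\Gamma_-$, then they are equal and $Z$ is continuous at $0$.

Now let $f(z,s)$, $q(z,s)$, $H(z,s)$ be the holomorphic functions which coincide with $f$, $q$, $H$ for $s=\bar z$. The complex Riemann function $A(z,s;\xi)$ (see \cite{Vekua}) is the solution of
$$
A(z,s;\xi)=1-\frac14\int_\xi^z\!\!\int_0^s q(z',s')A(z',s';\xi)\,ds'dz' ,
$$
obtained by iteration. It is holomorphic near $0\in\C^3$ and satisfies $4A_{zs}+qA=0$ and $A(z,s;z)=1$. Let us introduce
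$$
K(z,s;\xi)=\int_z^s f(z,s')A(z,s';\xi)\,ds',
$$
$$
G(z,s)=K(z,s;z)=\int_z^s f(z,s')\,ds',\qquad L=\frac{\p K}{\p\xi}.
$$
Both $G$ and $L$ are $O\big((|z|+|s|)^{m+1}\big)$.

\begin{proposition}\label{relation}
There is a function $F$, holomorphic in $D_r$ and continuous in $\overline D_r$, such that for $z\in\Gamma$
\begin{equation}\label{main}
F(z)=G(z,\bar z)+\int_{\gamma_z}L(z',\bar z';z)\,dz' .
\end{equation}
\end{proposition}

\pf
Consider the form
$$
\omega_\xi=(K-4w_zA)\,dz-4wA_s\,d\bar z,
$$
where $K$, $A$, $A_s$ are taken at $(z,\bar z;\xi)$. In $D_r$ we have
$$
d\omega_\xi=(fA-A\Delta w-qAw)\,d\bar z\wedge dz=0 .
$$
The coefficients are continuous up to the boundary. Hence $\int_{\gamma_z}\omega_\xi$ is a primitive of $\omega_\xi$, and it is holomorphic in $\xi$. Let $g(z)$ be its value at $\xi=z$. Then $g_{\bar z}=-4wA_s(z,\bar z;z)=0$, so $g$ is holomorphic. Its derivative
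$$
F(z)=g'(z)=G(z,\bar z)-4w_z(z)+\int_{\gamma_z}\frac{\p\omega_\xi}{\p\xi}\Big|_{\xi=z}
$$
is continuous in $\overline D_r$. Since $w=w_z=0$ on $\Gamma$, we obtain (\ref{main}).

\medskip
From now on only the relation (\ref{main}) will be used.

\section{Epicycloid and the existence of the tangent}

Define the polynomial
$$
R(\sigma)=\int_1^\sigma H(1,s)\,ds .
$$
For $m=0$ it is linear and non-constant. For $m\ge1$ harmonicity means that $H=cz^m+\bar cs^m$, so $R'/c=1+(\bar c/c)\sigma^m$ has positive real part in the open unit disc. Integrating along chords we see that $R$ is injective on the closed disc. Therefore it maps the disc conformally onto the interior of a Jordan curve $\mathcal E$, which for $m\geq1$ is an epicycloid with $m$ cusps.

By (\ref{main}) we have $F/z^{m+1}=R(\bar z/z)+O(|z|)$ on $\Gamma$. By the Lindel\"of principle the function $\Psi=(F/z^{m+1})\circ\vf$ is bounded in a half-disc, and on the real axis
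\begin{equation}\label{epi}
\Psi(t)=R(e^{-2i\theta(t)})+O(|t|^\beta).
\end{equation}
The next lemma is a form of the half-plane theorem of \cite{SS2}. We include a direct proof.

\begin{lemma}\label{osc}
The oscillation of $\Psi$ on the semicircle $|\zeta|=r$, $\Im\zeta\ge0$ tends to zero as $r\to0$.
\end{lemma}

\pf
Take any sequence $r_j\to0$. By (\ref{holder}), after passing to a subsequence, $\theta(r_jt)\to\theta_*(t)$ locally uniformly in $\R\setminus0$. By (\ref{epi}) and the Poisson formula, $\Psi(r_j\zeta)$ then converges locally uniformly in $\overline\Pi\setminus0$ to a bounded holomorphic function $\Psi_*$ with boundary values $R(e^{-2i\theta_*})$. It is enough to show that $\Psi_*$ is constant.

Suppose that it is not. By the maximum principle applied to polynomials in $\Psi_*$, its values lie in the polynomial hull of $\mathcal E$. Since $\Psi_*$ is an open map, they lie strictly inside $\mathcal E$. Thus $I=R^{-1}\circ\Psi_*$ maps $\Pi$ into the unit disc and equals $e^{-2i\theta_*}$ on $\R\setminus0$. It extends across both half-lines by reflection, and by Hopf's lemma its argument strictly increases along them. So the bounded function $\theta_*$ strictly decreases on each half-line and has limits at their ends. Lindel\"of's theorem for $I$ at $0$ and at $\infty$ now gives
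$$
\theta_*(-\infty)>\theta_*(0-)=\theta_*(0+)>\theta_*(+\infty)=\theta_*(-\infty).
$$
This contradiction proves the lemma.

\begin{proposition}\label{tangent}
The limit $\theta_0=\lim_{t\to0}\theta(t)$ exists, so that $\Gamma$ has a tangent line at $0$. Moreover, $F(z)/z^{m+1}\to R(e^{-2i\theta_0})$ as $z\to0$ in $\overline D_r$.
\end{proposition}

\pf
By Lemma \ref{osc}, (\ref{epi}) and the injectivity of $R$ it is sufficient to prove that $\theta$ has a limit as $t\to0+$. Suppose it has not. Choose $\theta_1<\theta_2$ strictly between the lower and the upper limits, so that $R'(e^{-2i\tau})\ne0$ for $\tau\in[\theta_1,\theta_2]$. The map $\tau\mapsto R(e^{-2i\tau})$ is univalent in a complex neighbourhood of this segment. Let $\Lambda$ be its inverse.

There are intervals $[a_j,b_j]$ with $0<a_j<b_j\to0$, on which $\theta_1\le\theta\le\theta_2$ and at whose ends $\theta$ takes the two values $\theta_1$, $\theta_2$. By Lemma \ref{osc}, for large $j$ the function $\Lambda\circ\Psi$ is defined in the closed half-annulus $a_j\le|\zeta|\le b_j$. Also by that lemma $\theta(-t)-\theta(t)\to0$, so (\ref{epi}) gives $\Im\Lambda(\Psi(t))=O(|t|^\beta)$ on both straight sides. Let us integrate $\Lambda(\Psi)\,d\zeta/\zeta$ over the boundary of the half-annulus and take the imaginary part:
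$$
\Re\int_0^\pi\Big(\Lambda(\Psi(b_je^{i\tau}))-\Lambda(\Psi(a_je^{i\tau}))\Big)\,d\tau=O(b_j^\beta).
$$
The absolute value of the left hand side tends to $\pi(\theta_2-\theta_1)\ne0$. This contradiction proves the proposition.

\section{Schwarz function and transversal points}

Let us recall the standard reflection argument. Suppose that $S$ is holomorphic in $D_r$, continuous in $\overline D_r$ and equal to $\bar z$ on $\Gamma_+$. Then the formula
\begin{equation}\label{reflect}
\vf(\zeta)=\overline{S(\vf(\bar\zeta))},\qquad \Im\zeta<0,
\end{equation}
continues $\vf$ holomorphically across the positive half-axis near $0$. The same applies to $\Gamma_-$. If $S=\bar z$ on both halves, then $\vf$ becomes holomorphic in a full neighbourhood of $0$. In this case $\vf'(0)\ne0$, because otherwise $D$ would meet every sector with vertex $0$. So $\Gamma$ is then a regular analytic arc.

We will find $S$ by solving (\ref{main}) for $\bar z$. The following lemma is stated so as to cover the tangential case as well.

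\begin{lemma}\label{volterra}
Let $E$ and $N$ be holomorphic in $D_r$ and continuous in $\overline D_r$, with $0$ as their only zero, and let $|N(z')|\le C|N(z)|$ for $z'\in\gamma_z$. Let $Q$ be holomorphic near $\delta_0\in\C$, with $Q'(\delta_0)\ne0$. Suppose that as $z\to0$ in $\overline D_r$
$$
\frac{G(z,z+E(z)\delta)}{N(z)}\to Q(\delta),\qquad
\frac{L(z,z+E(z)\delta;\xi)}{N(z)}=O(1),\qquad
\frac{F(z)}{N(z)}\to Q(\delta_0),
$$
uniformly for $\delta$ near $\delta_0$ and $\xi$ near $0$. Then for small $r$ there is a function $S=z+O(E)$, holomorphic in $D_r$ and continuous in $\overline D_r$, which equals $\bar z$ on each of the arcs $\Gamma_\pm$ along which $(\bar z-z)/E\to\delta_0$.
\end{lemma}

\pf
Choose $\ve>0$ so that the assumptions hold for $|\delta-\delta_0|\le2\ve$ and $|1-Q'(\delta)/Q'(\delta_0)|\le1/4$ there. Consider the functions $\delta(z)$, holomorphic in $D_r$ and continuous in $\overline D_r\setminus0$, with $|\delta-\delta_0|\le\ve$. They form a complete space in the uniform metric. Put $S=z+E\delta$ and
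$$
(T\delta)(z)=\delta(z)-\frac{G(z,S(z))+\int_{\gamma_z}L(z',S(z');z)\,dz'-F(z)}{Q'(\delta_0)N(z)} .
$$
The integral does not depend on the path, so $T\delta$ is again holomorphic in $D_r$ and continuous in $\overline D_r\setminus0$.

By Cauchy's estimates the $\delta$-derivative of $G/N$ tends to $Q'(\delta)$, and that of $L/N$ is bounded. By the assumption on $N$, the contribution of the integral to $T$ and its Lipschitz constant are both $O(r)$. Hence for small $r$ the map $T$ has Lipschitz constant at most $1/2$, and $|T\delta_0-\delta_0|\le\ve/2$. So $T$ has a fixed point $\delta$.

For $z\in\Gamma_+$ the path $\gamma_z$ lies in $\Gamma_+$. Therefore the same formula defines a contraction on the continuous functions on $\Gamma_+\cap\overline D_r$ with $|\delta-\delta_0|\le\ve$. The restriction of $\delta$ is its fixed point. If $(\bar z-z)/E\to\delta_0$ along $\Gamma_+$, then for small $r$ this function belongs to the same space, and it is a fixed point by (\ref{main}). The two must coincide. The arc $\Gamma_-$ is treated in the same way, and the lemma is proved.

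\begin{proposition}\label{transversal}
If $H$ does not vanish identically on the tangent line of $\Gamma$ at $0$, then $\Gamma$ is analytic at $0$.
\end{proposition}

\pf
Apply Lemma \ref{volterra} with $E=z$, $N=z^{m+1}$, $Q(\delta)=R(1+\delta)$ and $\delta_0=e^{-2i\theta_0}-1$. We have
$$
Q'(\delta_0)=e^{-im\theta_0}H(e^{i\theta_0},e^{-i\theta_0})\ne0 .
$$
By Proposition \ref{tangent}, $F/N\to Q(\delta_0)$, and $(\bar z-z)/z\to\delta_0$ along both halves of $\Gamma$. So $S=\bar z$ on the whole of $\Gamma$, and (\ref{reflect}) applies.

\section{Points of tangency with a nodal line}

It remains to consider the case when $m\ge1$ and $\Gamma$ is tangent to a nodal line. Choose a conformal coordinate in which this line is the real axis and $\theta_0=0$. We construct $\vf$, $G$, $L$ and $F$ in this coordinate.

Now $f(z,z)=0$, and $H$ is proportional to $s^m-z^m$. Therefore
\begin{equation}\label{GL}
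G(z,s)=c_0(s-z)^2z^{m-1}B(z,s/z),\qquad
|L|\le C|s-z|^2(|z|+|s|)^{m-1},
\end{equation}
where $c_0\neq0$ and $B(z,\sigma)$ is holomorphic near $(0,1)$. Expanding $\int_1^\sigma(s^m-1)\,ds$ at $\sigma=1$ we can normalise $c_0$ so that
\begin{equation}\label{B}
B(0,\sigma)=1+\frac{m-1}3(\sigma-1)+O\big((\sigma-1)^2\big).
\end{equation}
Put $X=-F/(4c_0z^{m-1})$. Since $(\bar z-z)^2=-4y^2$, the relation (\ref{main}) becomes
\begin{equation}\label{X}
X=y^2B(z,\bar z/z)+V(z),\qquad |V(z)|\le C\int_{\gamma_z}y^2\,|dz'|,\qquad z\in\Gamma .
\end{equation}
Here $V$ is the integral in (\ref{main}) divided by $-4c_0z^{m-1}$, and differentiation along $\Gamma$ shows that it is Lipschitz. We have $y=o(|z|)$ on $\Gamma$, so by the Lindel\"of principle
\begin{equation}\label{small}
X(z)=o(|z|^2)\qquad\mbox{in }\overline D_r .
\end{equation}

Thus $X$ is almost real and positive on the boundary. To find its behaviour at $0$ we need the following property of Cauchy integrals. For a function $b$ on $\R\setminus0$ put
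$$
\psi_b(\zeta)=\frac1\pi\int\frac{b(t)\,dt}{t-\zeta},\qquad
\ell_b(r)=\frac1\pi\int_{|t|>r}\frac{b(t)}t\,dt .
$$
Here $b$ is always multiplied first by a smooth cut-off function, equal to $1$ near $0$.

\begin{lemma}\label{cauchy}
Let $b$ be real, satisfy $(\ref{holder})$ and tend to $0$ as $t\to0$. Then $\psi_b$ is continuous in $\overline\Pi\setminus0$. On the real axis near $0$ it satisfies $(\ref{holder})$ and $\Im\psi_b=b$. Moreover,
$$
\psi_b(\zeta)=\ell_b(|\zeta|)+o(1),\qquad\zeta\to0,\quad\zeta\in\overline\Pi .
$$
\end{lemma}

\pf
We have
$$
\psi_b(r\zeta)-\ell_b(r)=\frac1\pi\int b(rt)\Big(\frac1{t-\zeta}-\frac{\chi_{\{|t|>1\}}}t\Big)\,dt .
$$
The kernel is $O(t^{-2})$ at infinity, and the functions $b(rt)$ are uniformly bounded. On compact subsets of $\R\setminus0$ they are bounded in $C^\beta$, and they tend to zero there in $C^{\beta/2}$ as $r\to0$. By the Plemelj--Privalov theorem and dominated convergence, in the half-annulus $1/2\le|\zeta|\le2$ the integral is bounded in $C^\beta$ and tends to zero uniformly. This proves the lemma.

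\medskip
Notice that
\begin{equation}\label{slow}
-r\ell_b'(r)=\frac{b(r)-b(-r)}\pi\to0,
\end{equation}
so $e^{\ell_b}$ is slowly varying, and in particular $e^{\ell_b(r)}=r^{o(1)}$.

We will apply the lemma to $\theta$ and to
$$
\mu(t)=\arg B(\vf(t),e^{-2i\theta(t)}).
$$
The function $\log(\vf(\zeta)/\zeta)-\psi_\theta(\zeta)$ has bounded imaginary part, which vanishes on the punctured real axis near $0$. Hence it is holomorphic and real at $0$, and
\begin{equation}\label{phi}
\vf(\zeta)=c_1\zeta\, e^{\ell_\theta(|\zeta|)}(1+o(1)),\qquad c_1>0 .
\end{equation}
Write $y(t)=\Im\vf(t)$ and define the order of contact by
$$
\nu=\sup\{\alpha:\ y(t)^2=O(|t|^\alpha)\ \mbox{ as } t\to0\}.
$$
By (\ref{phi}) we have $2\le\nu\le\infty$. The infinite order is excluded with the help of power weights, as in the method of Carleman and of Hartman and Wintner \cite{HW}.

\begin{lemma}\label{infinite}
If $\nu=\infty$, then $\Gamma$ coincides with the nodal line near $0$.
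\end{lemma}

\pf
By (\ref{X}) and the Lindel\"of principle, for every $n\ge1$ the function $Z=X(\vf(\zeta))/\zeta^n$ is continuous in the closed half-disc of a small radius $r$. Put $Z(\zeta)=\overline{Z(\bar\zeta)}$ in the lower half-disc. Adding the Cauchy formulas for the two half-discs we get, for $\zeta$ in the upper one,
$$
Z(\zeta)=\frac1\pi\int_{-r}^r\frac{\Im Z(t)}{t-\zeta}\,dt
+\frac1{2\pi i}\int_{|\zeta'|=r}\frac{Z(\zeta')}{\zeta'-\zeta}\,d\zeta' .
$$
Let $p$ be the exponent conjugate to $p'$, and let $\|\cdot\|$ be the norm in $L^p(-r,r)$. On the real axis the second term is at most $Cr^{-n}\big(1+\log\frac r{r-|t|}\big)$. So by the theorem of M.~Riesz
$$
\|Z\|\le C_p\|\Im Z\|+C(r)\,r^{-n},
$$
where the constants do not depend on $n$, and $C_p$ does not depend on $r$.

In the integral in (\ref{X}) the parameter $t'$ satisfies $|t'|\le|t|$. Hence by H\"older's inequality
$$
|t|^{-n}|V(\vf(t))|\le C\,\|\vf'\|_{L^{p'}(-r,r)}\,\|y^2t^{-n}\| .
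$$
Since also $B\to1$, we obtain $\|Z-y^2t^{-n}\|\le\epsilon(r)\|y^2t^{-n}\|$, where $\epsilon(r)\to0$ as $r\to0$, independently of $n$. Fix $r$ with $(1+C_p)\epsilon(r)\le1/2$. As $y^2t^{-n}$ is real, it follows that
$$
\|y^2(r/t)^n\|\le2C(r)\qquad\mbox{for all } n .
$$
This is possible only if $y=0$ on $(-r,r)$. The lemma is proved.

\begin{lemma}\label{finite}
If $\nu<\infty$, then $\nu=2k$ with an integer $k\ge1$, and for some $c_2>0$
\begin{equation}\label{asym}
X(\vf(\zeta))=c_2^2\,\zeta^{2k}e^{\ell_\mu(|\zeta|)}(1+o(1)),\qquad\zeta\to0,\quad\zeta\in\overline\Pi .
\end{equation}
Moreover, $y^2/X\to1$ along $\Gamma$.
\end{lemma}

\pf
The function $Y=(X\circ\vf)\,e^{-\psi_\mu}$ is holomorphic in a half-disc, and by (\ref{small}) it is continuous in the closure. On the real axis
$$
Y=\rho\,y^2+Ve^{-\psi_\mu},\qquad \rho=|B|\,e^{-\Re\psi_\mu}=|t|^{o(1)}>0 .
$$
Fix a non-integer $\alpha\in(\nu,\nu+1)$. The length of $\gamma_{\vf(t)}$ is $|t|^{1+o(1)}$, so by (\ref{X})
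$$
Ve^{-\psi_\mu}=O(|t|^\alpha).
$$
Thus $j=\Im Y=\Im(Ve^{-\psi_\mu})$ is $O(|t|^\alpha)$. It also satisfies (\ref{holder}), by Lemma \ref{cauchy} and the Lipschitz property of $V$.

The difference $Y-\psi_j$ is real on the axis near $0$, so it is holomorphic at $0$ with real Taylor coefficients. In $\psi_j$ let us substitute
$$
\frac1{t-\zeta}=\sum_{i=0}^n\frac{\zeta^i}{t^{i+1}}+\frac{\zeta^{n+1}}{t^{n+1}(t-\zeta)},\qquad n=[\alpha].
$$
The sum gives a real polynomial. Split the integral of the last term by a smooth partition of unity into a part with $|\zeta|/4\le|t|\le4|\zeta|$ and a part with $|t|\le|\zeta|/2$ or $|t|\ge2|\zeta|$. The second part is $O(|\zeta|^\alpha)$. In the first part the rescaled function $j(|\zeta|t)$ is $O(|\zeta|^\alpha)$ and is bounded in $C^\beta$. Its norm in $C^{\beta'}$ is therefore $O(|\zeta|^{\alpha(1-\beta'/\beta)})$, and by the Plemelj--Privalov theorem the same bound holds for the integral. Taking $\beta'$ small we obtain a real polynomial $P$ and $\alpha'\in(\nu,\alpha)$ such that
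$$
Y(\zeta)=P(\zeta)+O(|\zeta|^{\alpha'}),\qquad \rho\,y^2=P(t)+O(|t|^{\alpha'}).
$$
By the definition of $\nu$ the lowest term of $P$ has degree exactly $\nu$. Since $\rho y^2\ge0$, this degree is even and the coefficient is positive. Now (\ref{asym}) follows from Lemma \ref{cauchy}. We also see that $V=o(y^2)$, which by (\ref{X}) gives the last statement of the lemma.

\medskip
\noindent{\bf Proof of Theorem \ref{local}.}
By Propositions \ref{tangent}, \ref{transversal} and Lemma \ref{infinite} we may assume that (\ref{asym}) holds. Then $X$ has no zeros in $\overline D_r\setminus0$ for small $r$, and we choose the branch of $\sqrt X$ with $\sqrt X\circ\vf\sim c_2\zeta^ke^{\ell_\mu/2}$. The function $y/\sqrt X$ is continuous on $\Gamma_\pm$ and its square tends to $1$. Therefore
$$
y/\sqrt X\to\ve_\pm\quad\mbox{along }\Gamma_\pm,\qquad \ve_\pm\in\{1,-1\}.
$$

Let us apply Lemma \ref{volterra} with
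$$
E=-2i\sqrt X,\qquad N=F,\qquad Q(\delta)=\delta^2,\qquad\delta_0=\ve_\pm .
$$
We have $F=c_0z^{m-1}E^2$, and $E=o(|z|)$ by (\ref{small}). So the conditions on $G$ and $L$ follow from (\ref{GL}). By (\ref{slow}), (\ref{phi}) and (\ref{asym}), $|\vf|$ and $|F\circ\vf|$ are equivalent to positive powers of $|\zeta|$ multiplied by slowly varying functions. Hence $|z'|\le C|z|$ implies $|F(z')|\le C'|F(z)|$, which is the condition on $N$. Finally, $(\bar z-z)/E=y/\sqrt X$. We obtain holomorphic functions $S_\pm=z+o(|z|)$ with $S_\pm=\bar z$ on $\Gamma_\pm$.

The formula (\ref{reflect}) with $S=S_+$ continues $\vf$ across the positive half-axis, and (\ref{phi}) remains valid for the continuation. Cauchy's estimate in the disc $|\zeta-t|\le|t|/2$ then gives
$$
\vf'(t)=c_1e^{\ell_\theta(|t|)}(1+o(1)),\qquad t\to0+ .
$$
Using $S_-$ we get the same for $t\to0-$. So $\Gamma_\pm$ are regular analytic arcs near $0$ whose tangents converge to the real axis. Thus $\Gamma$ is a $C^1$ graph $y=\eta(x)$, analytic for $x\ne0$.

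If $\ve_+=\ve_-$, Lemma \ref{volterra} gives one function $S$ for both halves, and $\Gamma$ is analytic at $0$. Suppose that $\ve_-=-\ve_+$. Then at $z=\vf(t)$
\begin{equation}\label{xy}
x\sim c_1t\,e^{\ell_\theta(|t|)},\qquad y\sim\ve_+c_2\,t^{k-1}|t|\,e^{\ell_\mu(|t|)/2}.
\end{equation}
We also have $\theta\sim y/x$ and, by (\ref{B}),
\begin{equation}\label{mu}
\mu=-\frac{2(m-1)}3\,\theta+O(\theta^2)+O(|z|).
\end{equation}
If $k\ge2$, then $\theta$ and $\mu$ are $O(|t|^{1/2})$. So $\ell_\theta$ and $\ell_\mu$ have finite limits at $0$, and (\ref{xy}) gives (\ref{ktype}).

Let $k=1$ and put $W(r)=(c_1/c_2)\,e^{\ell_\theta(r)-\ell_\mu(r)/2}$. By (\ref{xy}) we have $\theta(\pm r)\sim\pm\ve_+/W(r)$. Since $W(r)=r^{o(1)}$, both error terms in (\ref{mu}) are $o(\theta)$. Now (\ref{slow}) gives
$$
-rW'(r)=\frac{W(r)}\pi\Big(\theta(r)-\theta(-r)-\frac{\mu(r)-\mu(-r)}2\Big)
\longrightarrow\ve_+\frac{2(m+2)}{3\pi}.
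$$
Hence $W(r)\sim\ve_+\frac{2(m+2)}{3\pi}\log\frac1r$. As $W>0$, we must have $\ve_+=1$. Finally $y/|x|\sim1/W(|t|)$ and $\log|x|\sim\log|t|$, which is (\ref{logtype}). The theorem is proved.

\medskip
\noindent{\bf Corollary} {\it Under the assumptions of Theorem \ref{local} the functions $r^{-m-2}w(rz)$ converge locally uniformly as $r\to0$.}

\medskip
Indeed, it is proved in \cite[Section 2]{SS2} that a solution of (\ref{fb}) with Lipschitz $D$, bounded $q$ and $f=O(|z|^m)$ satisfies $|w|+|z||\nabla w|\le C|z|^{m+2}$. So our family is precompact. Any of its limits vanishes outside the tangent half-plane $\Pi_0$ of $D$ and has Laplacian $H\chi_{\Pi_0}$. The difference of two limits is harmonic and vanishes on a half-plane, hence it is zero.

\medskip
\noindent{\bf Proof of Theorem \ref{global}.}
Since $h$ is real, the equation (\ref{fb}) holds separately for the real and the imaginary parts of $v$ and $w$. Let $v_1$ be one of the functions $\Re v$, $\Im v$ which is not identically zero. By the Helmholtz equation the lowest Taylor term of $v_1$ at any point is harmonic. The same is true for $f=-hv_1$ at the points of $\p D$, so Theorem \ref{local} applies at each of them. Thus $\p D$ is $C^1$, and its non-analytic points are isolated. By compactness there are finitely many of them. At such a point $v_1=0$ for every admissible choice of $v_1$, and so $v=0$. This completes the proof.

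\section{Examples of singular boundaries}

In this section we prove Theorem \ref{example}. When $q=0$ and $f=y$, the relation (\ref{main}) says simply that $y^2$ extends holomorphically from the boundary. The same condition was used by Karp \cite{Karp} and by Eremenko and Lundberg \cite{EL} to construct axially symmetric quadrature domains in $\R^4$. We will use the fact that it does not depend on the sign of $y$.

For $k\ge1$ consider in a small upper half-disc the function
$$
\vf(\zeta)=\zeta+\zeta^k\Big(i-\frac2\pi\log\zeta\Big),\qquad 0\le\arg\zeta\le\pi .
$$
Since $\arg\vf'\to0$ as $\zeta\to0$, it is univalent. Near $0$ its image $D$ is the region above the $C^1$ graph
$$
x=t-\frac2\pi\,t^k\log|t|,\qquad y=t^{k-1}|t| .
$$
This curve has the form (\ref{logtype}) with $m=1$ if $k=1$, and the form (\ref{ktype}) if $k\ge2$. The function $\Theta=(\vf^{-1})^{2k}$ is holomorphic in $D$ and equals $y^2$ on the curve. Put
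$$
w=\frac{y^3}6-\frac12\Im\int_0^z\Theta\,dz .
$$
Then $\Delta w=y$ in $D$, and $\nabla w=\frac12(-\Im\Theta,\ y^2-\Re\Theta)$ is continuous up to the curve and vanishes on it. As $w(0)=0$, the function $w$ vanishes there too. Its extension by zero is $C^1$ and solves (\ref{fb}) near $0$. This proves the first part of the theorem.

Now let $D$ be the domain (\ref{drop}). It is convex, because the function $y\cosh(\pi x/2y)$ is convex for $y>0$. Its boundary consists of the origin and the analytic curve
\begin{equation}\label{curve}
x=\frac{2a}\pi\,\frac\tau{\cosh\tau},\qquad y=\frac a{\cosh\tau},\qquad\tau\in\R .
\end{equation}
Near the origin $y\sim\pi|x|/(2\log(1/|x|))$. So there is only one supporting line at $0$, and $\p D$ is $C^1$. The same formula shows that $\p D$ is not $C^{1,\alpha}$.

The conformal map onto $D$ can be written explicitly. The function $\zeta=\tanh^2(\lambda/2)$ maps the strip $|\Im\lambda|<\pi/2$ onto the unit disc, identifying exactly the points $\pm\lambda$. Hence the even function
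$$
z=\frac{2ai}\pi\,\frac\lambda{\sinh\lambda}
$$
is a holomorphic function of $\zeta$. It is continuous in the closed disc, with $z=0$ at $\zeta=1$. The rest of the unit circle corresponds bijectively to $\lambda=\tau+i\pi/2$, where $z$ is given by (\ref{curve}). So the circle is mapped bijectively onto $\p D$, and by the argument principle the disc is mapped conformally onto $D$. On the boundary
$$
y^2=-\frac{a^2}{\sinh^2\lambda}=-\frac{a^2(1-\zeta)^2}{4\zeta}.
$$

Since $\cos\kappa y$ is an entire function of $y^2$, it extends from $\p D$ to a function $\Theta$ which is holomorphic in $D\setminus z_0$, $z_0=2ai/\pi$, and continuous up to $\p D$. Define
$$
u=\kappa\,\Im\int_0^z\Theta\,dz .
$$
The period of $u$ around $z_0$ is $\kappa\oint_{\p D}\cos\kappa y\,dy=0$. Thus $u$ is a single-valued harmonic function in $D\setminus z_0$, of class $C^1$ up to $\p D$, with the same Cauchy data on $\p D$ as $v=\sin\kappa y$.

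This function is positive in $D$ near the boundary. Indeed, $v>0$ on $\p D\setminus0$ because $\kappa a<\pi$. Near the origin $u_y>0$, and $D$ lies above the graph on which $u\ge0$. Therefore there is a positive function $\tilde u\in C^\infty(D)$ which coincides with $u$ near $\p D$. Put
$$
h=-\kappa^2-\frac{\Delta\tilde u}{\tilde u}.
$$
Then $h\in C^\infty(\overline D)$ and $h=-\kappa^2$ near $\p D$. The function equal to $\tilde u$ in $D$ and to $v$ outside is $C^1$ and is annihilated by $\Delta+\kappa^2+h\chi_D$. So $v$ is not scattered, and Theorem \ref{example} is proved.

\medskip
\noindent{\bf Remark.}
In acoustics one wants the refractive index $1+h/\kappa^2$ to be positive. This can be achieved on the same domain with a H\"older continuous contrast. Let $w$ be the product of $u-v$ and a smooth function equal to $1$ near $\p D$ and to $0$ near $z_0$. For small $c\ne0$ the contrast
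$$
h_c=-\frac{c\,(\Delta+\kappa^2)w}{v+cw}
$$
does not scatter $v$, and near $\p D$ it equals $-c\kappa^2(1+w/v)/(1+cw/v)$. Let $d$ be the distance to $\p D$. We have $v\ge d/C$ in $D$, and by elliptic regularity $|w|+d|\nabla w|\le Cd^{3/2}$. Hence $w/v$ is H\"older continuous in $\overline D$ and vanishes on $\p D$. So $h_c$ is H\"older continuous, is uniformly $O(c)$ and equals $-c\kappa^2$ on the boundary.

\section{Concluding remarks}

The Helmholtz equation was needed only to know that the lowest Taylor terms of $v$ are harmonic. Theorem \ref{local} therefore applies equally to an obstacle in any real analytic background potential, and to the corresponding inverse boundary problem with a single measurement.

The analyticity of the contrast is used in an essential way, both in Proposition \ref{relation} and in the exclusion of contact of infinite order. For contrasts which are only smooth or H\"older continuous we claim nothing beyond the negative answer to Question 3.

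We have realised the singularities (\ref{logtype}) and (\ref{ktype}) only at simple zeros of $f$. It is natural to expect that they occur for every $m$. We also do not know whether they can appear on a non-scattering obstacle whose contrast is constant throughout $D$.

Multiplying our local examples by $\R^{n-2}$ one sees that the answer to Question 3 is negative in every dimension $n\ge2$. The positive results rely on conformal mapping and are strictly two-dimensional. In the plane it would be interesting to drop the Lipschitz assumption and obtain a complete analogue of Sakai's theorem, including cusps and double points on the nodal lines.

\end{document}
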